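\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\epsilon}
\numberwithin{equation}{section}

\title[Poisson spacings for lattice points on circles]{Poisson spacings for lattice points on circles:\\ the exact rate and the exceptional set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kurlberg and Lester proved that the lattice points on almost every circle of admissible radius $\sqrt n$ have Poisson spacings. We show that for a circle with $4N$ lattice points the error in the spacing distribution is typically $N^{-\kappa+o(1)}$, where $\kappa=\frac12\log_2\frac43$, and we find its limit law. We also show that the number of exceptional $n\le x$ is $x(\log x)^{-3/4+o(1)}$.
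\end{abstract}
\maketitle

\section{Introduction}

Consider $N$ distinct points of $\T=\R/\Z$. Let $\Delta_j$, $j\in\Z/N\Z$, be the gaps between neighboring points, listed in cyclic order and multiplied by $N$. For $s\ge0$ and $\ell\ge1$ put
\[
G(s)=\frac{\#\{j:\Delta_j>s\}}N,\qquad
D_\ell=\sup_{s_1,\dots,s_\ell\ge0}\bigg|\frac{\#\{j:\Delta_{j+i}>s_i,\ 1\le i\le \ell\}}N-e^{-(s_1+\dots+s_\ell)}\bigg|,
\]
so that $D_1=\sup_s|G(s)-e^{-s}|$. A sequence of point sets has Poisson spacings if $D_\ell\to0$ for each $\ell$. The basic example is that of $N$ independent uniform points, for which $D_1$ is of order $N^{-1/2}$ (see \cite{Pyke}).

Our point sets are the angles of lattice points on circles. Let $\mathcal S$ be the set of positive integers that are sums of two squares, and let $\mathcal S(x)=\mathcal S\cap[1,x]$. For $0\ne\alpha\in\Z[i]$ write $\phi(\alpha)=\frac2\pi\arg\alpha\in\T$. For $n\in\mathcal S$ let
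\[
\Theta(n)=\{\phi(\alpha):|\alpha|^2=n\},\qquad r(n)=\#\Theta(n),
\]
and let $G_n(s)$ and $D_\ell(n)$ be the statistics of $\Theta(n)$ defined above. K\'atai and K\"ornyei \cite{KK} and Erd\H os and Hall \cite{EH99} showed that $\Theta(n)$ equidistributes for almost all $n\in\mathcal S$. Kurlberg and Lester \cite[Theorems 1.1 and 1.2]{KL} reached the local scale: they proved that $D_\ell(n)\to0$ once $o(x/\sqrt{\log x})$ integers $n\le x$ are left out. Their theorems specify neither the rate of convergence nor the true size of the exceptional set, and we know of no later work on either question. We address both.

The rate is governed by the multiplicative function
\[
\sigma(n)=\prod_{\substack{p^a\| n\\ p\equiv1\ (\mathrm{mod}\ 4)}}\Big(\frac23+\frac1{3(a+1)^2}\Big)^{1/2}.
\]
For square free $n$ we have $\sigma(n)=r(n)^{-\kappa}$, where $\kappa=\frac12\log_2\frac43=0.2075\ldots$. Let $W$ be a standard Brownian motion and set
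\[
\mathcal G(s)=e^{-s}\Big(\int_0^sW(u)\,du-W(s)\Big),\qquad s\ge0 .
\]

\begin{thm}\label{thm:rate}
Let $n$ be chosen uniformly from $\mathcal S(x)$. As $x\to\infty$ the process
\[
\frac{G_n(s)-e^{-s}}{\sigma(n)},\qquad s\ge0,
\]
converges in law to $\mathcal G$, in the topology of uniform convergence on $[0,\infty)$. In particular, $D_1(n)/\sigma(n)$ converges in law to $\sup_{s\ge0}|\mathcal G(s)|$.
\end{thm}

This supremum is almost surely finite and positive, so $\sigma(n)$ is the exact order of the error. Along a density one subsequence of $\mathcal S$ we therefore have
\[
D_1(n)=r(n)^{-\kappa+o(1)}.
\]
The convergence is much slower than for independent points.

Our second result concerns the exceptional set, and it covers the joint distribution of consecutive gaps.

\begin{thm}\label{thm:exc}
Fix $\ell\ge1$, $0<\varepsilon<\frac12$ and $\eta>0$. For large $x$ we have
\[
\frac{x}{(\log x)^{3/4}}\ll\#\{n\in\mathcal S(x):D_\ell(n)>\varepsilon\}\ll\frac{x}{(\log x)^{3/4-\eta}} .
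\]
\end{thm}

By a diagonal argument there is a single set, with counting function $x(\log x)^{-3/4+o(1)}$, outside of which the spacings are Poisson. No set with counting function $o(x(\log x)^{-3/4})$ has this property.

Two questions are left open. We do not determine the rate of convergence of $D_\ell(n)$ for $\ell\ge2$. Also, Theorem \ref{thm:rate} gives $G_n(s)\sim e^{-s}$ for almost all $n$, uniformly for $s\le(\kappa-\eta)\log r(n)$, but we do not reach the natural limit $s\approx\log r(n)$.

\subsection{Discussion of the proof}
We use the random model of \cite{KL}, in which the angles of $m$ prime factors of $n$ are replaced by independent uniform variables. In \cite{KL} the model is matched with the lattice points one correlation at a time. We instead couple the two point sets, which transfers all statistics at once.

The points of the model are indexed by the vertices of the cube $\{0,1\}^m$, and the deviations from Poisson statistics come from linear relations between vertices. This is familiar from random subset sums in finite groups. There Erd\H os and Hall \cite{EH78} proved a Poisson law, and Ma and Tang \cite{MT} carried out inclusion--exclusion to depth $m^{1/2-\eta}$. We need depth $(1-\eta)m$. To reach it we group the terms of inclusion--exclusion according to a greedy basis. This device comes from matroid theory \cite{Crapo}, and its use here is close in spirit to Schmidt's sieve for random lattices \cite{Schmidt,Kim}. We combine it with a variant of Odlyzko's theorem \cite{Odlyzko} on the span of random vertices.

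The resulting expansion shows that relations involving many vertices cost a factor of about $2^{-m}$, which leads to Theorem \ref{thm:exc}. The cheapest relations are parallelograms, which cost $(3/4)^m$. As a consequence $G(s)-e^{-s}$ is, to leading order, a linear functional of the pair correlation. The high moments of the pair correlation are dominated by rare events, so we prove its central limit theorem by integration by parts on $\T^m$. This is a form of Stein's method similar to that of Meckes \cite{Meckes}, and it needs only fourth moments.

For uniformity in $s$ we must continue until $e^{-s}$ falls below $(3/4)^{m/2}$, that is, up to $s\approx0.144m$. The expansion is accurate enough only up to $s\approx0.136m$. We cover the remaining range by introducing a complex parameter and using subharmonicity.

\section{The set-up}

For $t\in\T$ let $\|t\|$ be its distance to $0$ and $\{t\}$ its representative in $[0,1)$. Integrals without limits are over the whole domain of the integrand. For each prime $p\equiv1\pmod4$ choose a Gaussian prime $\pi_p$ of norm $p$. By unique factorization no nontrivial integer combination of the $\phi(\pi_p)$ vanishes in $\T$, and $\Theta(n)$ is a translate of
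\begin{equation}\label{eq:theta}
\Big\{\sum_{p\equiv1\ (\mathrm{mod}\ 4)}2c_p\phi(\pi_p):0\le c_p\le a_p\Big\},\qquad\text{where }p^{a_p}\|n .
\end{equation}
For finite $B\subset\T$ let $E(B)$ be the number of solutions of $\beta_1-\beta_2=\beta_3-\beta_4$ in $B$. For $h$ consecutive integers the corresponding number is $(2h^3+h)/3$, and hence $E(\Theta(n))=r(n)^3\sigma(n)^2$.

We need the following classical estimates. If $h$ is multiplicative and $0\le h(p^a)\le a+1$, then \cite[Chapter III.3]{Ten}
\begin{equation}\label{eq:HT}
\sum_{n\le x}h(n)\ll\frac x{\log x}\exp\Big(\sum_{p\le x}\frac{h(p)}p\Big).
\end{equation}
The Selberg--Delange method \cite[Chapter II.5]{Ten} gives
\begin{equation}\label{eq:SD}
\#\mathcal S(x)\asymp\frac x{(\log x)^{1/2}},\qquad\sum_{n\in\mathcal S(x)}\frac1{r(n)}\asymp\frac x{(\log x)^{3/4}}.
\end{equation}
By Kubilius' form \cite{Kub} of Hecke's theorem there is $c>0$ such that, uniformly in arcs $I\subset\T$, the number of prime ideals $(\pi)$ with $|\pi|^2\le t$ and $\phi(\pi)\in I$ is
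\begin{equation}\label{eq:Kub}
|I|\operatorname{li}(t)+O\big(te^{-c\sqrt{\log t}}\big).
\end{equation}

Let $x$ be large, $L=\log\log x$ and $y=\exp(L^3)$. Write $n=n_0n_1$, where $n_0$ is the largest divisor of $n$ with no prime factor exceeding $y$. Let $m=m(n)$ be the number of distinct prime factors of $n_1$, and put $B=\Theta(n_0)$ and $b=\#B$. Let $\mathcal S^*(x)$ consist of those $n\in\mathcal S(x)$ for which
\[
n_1>1\text{ is square free},\qquad n_0\le\exp(L^5),\qquad r(n)\le\log x .
\]
Only $O(x/\log x)$ integers are lost. Indeed, $n_1$ has a square factor for $O(x/y)$ integers, we have $\sum_{n\le x}r(n)\ll x$, and by Rankin's trick the number of $n\le x$ with $n_0>\exp(L^5)$ is at most $xe^{-L^2}\prod_{p\le y}(1-p^{1/\log y-1})^{-1}\ll xe^{-L^2}L^{O(1)}$. For $n\in\mathcal S^*(x)$ we have $r(n)=2^mb$ and $m\le2L$.

\begin{lem}\label{lem:small}
\textup{(i)} For fixed $s>0$, the number of $n\in\mathcal S^*(x)$ such that two points of $B$ are within $s2^{-m}$ of each other is $\ll x(\log x)^{-3/4}L^{O(1)}$.

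\textup{(ii)} All but $o(x/\sqrt{\log x})$ of the $n\in\mathcal S^*(x)$ satisfy $m\ge L/3$ and
\begin{equation}\label{eq:H}
b\le m^3,\qquad\text{distinct elements of $B-B$ are more than $m2^{-m}$ apart.}
\end{equation}
\end{lem}

\begin{proof}
Let $0<u\le1$, and let $d\le\exp(L^5)$ be a product of primes $\equiv1\pmod 4$. By \eqref{eq:HT},
\begin{equation}\label{eq:um}
\sum_{n\in\mathcal S(x),\ d\mid n_0}u^{m(n)}\ll\frac xd(\log x)^{u/2-1}L^{3/2}.
\end{equation}
Also $\|2\phi(\alpha)\|\asymp j(\alpha)/|\alpha|$, where $j(a+ia')=\min(|a|,|a'|,|a+a'|,|a-a'|)$.

(i) By \eqref{eq:theta}, a nonzero element of $B-B$ equals $2\phi(\alpha)$ for a product $\alpha$ of split primes with $|\alpha|^2\mid n_0$ and $j(\alpha)\ge1$. We bound the indicator of $\|2\phi(\alpha)\|\le s2^{-m}$ by $s2^{-m}/\|2\phi(\alpha)\|$ and apply \eqref{eq:um} with $u=\frac12$. The claim follows, because the sum of $1/(|\alpha|j(\alpha))$ over $|\alpha|^2\le\exp(L^5)$ with $j(\alpha)\ge1$ is $O(L^{10})$.

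(ii) By \eqref{eq:um} with $u=\frac23$, the number of $n$ with $m<L/3$ is $\ll x(\log x)^{-0.53}$. By \eqref{eq:HT} the mean of $b$ over $\mathcal S(x)$ is $O(L^{3/2})$. So for almost all $n$ we have $m\ge L/3$, $b\le L^2\le m^3$ and $m2^{-m}\le\tau:=(\log x)^{-1/10}$.

A difference of two elements of $B-B$ has the form $\sum2c_p\phi(\pi_p)$ with $|c_p|\le2a_p$. It therefore equals $2\phi(\alpha_1\alpha_2^2)$ for products $\alpha_1,\alpha_2$ of split primes with $|\alpha_1\alpha_2|^2\mid n_0$. Suppose that $0<\|2\phi(\alpha_1\alpha_2^2)\|\le\tau$. Then $|\alpha_1\alpha_2^2|\gg1/\tau$, so one of the $\alpha_i$ has modulus $\gg\tau^{-1/3}$. Once the other is fixed, it lies in $O(1)$ sectors of angle $O(\tau)$. Such a sector contains $O(\tau R^2+R)$ lattice points of modulus at most $R$, for $R\ge1$. Summing dyadically we get $\sum|\alpha_1\alpha_2|^{-2}\ll\tau^{1/3}L^{10}$ for these pairs. Now apply \eqref{eq:um} with $u=1$.
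\end{proof}

\section{A random model}

Let $B\subset\T$ be a set of $b$ points, let $m\ge1$, and let $\vt$ be uniform on $\T^m$. Following \cite[Section 3]{KL}, we consider
\[
\mathcal X(B,m)=\{\beta+v\cdot\vt:\beta\in B,\ v\in\{0,1\}^m\}.
\]
Almost surely this set has $N=2^mb$ points. From now on $G$ and $D_\ell$, with no reference to $n$, are the statistics of $\mathcal X(B,m)$. We put $\sigma^2=(3/4)^mE(B)/b^3$, so that
\begin{equation}\label{eq:sigma}
b^{-1}(3/4)^m\le\sigma^2\le(3/4)^m .
\end{equation}
If $B$ and $m$ come from $n\in\mathcal S^*(x)$, then $\sigma=\sigma(n)$.

\begin{prop}\label{prop:couple}
After removing $O(x/\log x)$ elements, $\mathcal S^*(x)$ can be partitioned into cells with the following properties. On each cell $n_0$ and $m$ are constant. A uniformly chosen element $n$ of a cell can be coupled with $\vt$ so that, with probability $1-O(1/\log x)$, the normalized gaps of $\Theta(n)$ and of $\mathcal X(B,m)$ agree to within $(\log x)^{-2}$ after a cyclic relabeling.
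\end{prop}

\begin{proof}
Let $\delta=1/\lceil(\log x)^4\rceil$, and divide $(y,\infty)$ into the intervals $(y(1+\delta)^j,y(1+\delta)^{j+1}]$. A cell consists of all $n_0p_1\cdots p_m$ with $n_0$ given and with primes $p_i\equiv1\pmod4$ in $m$ given distinct intervals. We keep the cells contained in $\mathcal S^*(x)$. An element of $\mathcal S^*(x)$ that is not covered either has two prime factors in the same interval or exceeds $x(1+\delta)^{-2L}$. There are $O(x\delta L)$ integers of either kind.

In a cell the $p_i$ are independent. Choose one of the two prime ideals $(\pi_i)$ above each $p_i$ at random, and divide $\T$ into arcs of length $\delta$. Since $\sqrt{\log y}=L^{3/2}$, \eqref{eq:Kub} shows that $\phi(\pi_i)$ falls into each arc with probability $\delta(1+O(\delta))$. So there are independent uniform variables $\vt_i'$ such that, with probability $1-O(m\delta)$, we have $\|\vt_i'-\phi(\pi_i)\|\le\delta$ for all $i$. Put $\vt_i=2\vt_i'$. By \eqref{eq:theta}, a translate of $\Theta(n)$ is then obtained from $\mathcal X(B,m)$ by moving each point by at most $2m\delta$. Lifting both sets to $\R$ and sorting them, we may assume that this matching preserves the cyclic order. The normalized gaps then change by at most $4m\delta N\le(\log x)^{-2}$.
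\end{proof}

Let $f:[0,\infty)\to\C$ vanish outside $(0,s]$ and satisfy $|1-f|\le1$. For a set $\mathcal X\subset\T$ of $N$ points define
\[
\Phi(f)=\frac1N\sum_{X\in\mathcal X}\ \prod_{X'\in\mathcal X,\ X'\ne X}\big(1-f(N\{X'-X\})\big).
\]
For example, $\Phi(\one_{(0,s]})=G(s)$. We will prove two theorems about the model. Convergence in law of processes is meant in the Skorokhod space. All limits are continuous, so this amounts to uniform convergence.

\begin{thm}\label{thm:modelrate}
Let $m\to\infty$, with $B$ varying arbitrarily subject to \eqref{eq:H}. Then $\sigma^{-1}(G(s)-e^{-s})$ converges in law to $\mathcal G$, uniformly on $[0,\infty)$.
\end{thm}

\begin{thm}\label{thm:modelexc}
Fix $s,\varepsilon,\eta>0$ and a function $f$ as above with values in $[0,1]$. If the points of $B$ are more than $s/N$ apart, then for $\mathcal X=\mathcal X(B,m)$ we have, uniformly in $B$ and $m$,
\[
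\PP\big(|\Phi(f)-e^{-\int f}|>\varepsilon\big)\ll2^{-(1-\eta)m}.
\]
\end{thm}

In proving these we may assume that $m$ is large. We first absorb $B$ into the test function. For $F:\T\to\C$ with $|1-F|\le1$ let
\[
\Psi(F)=2^{-m}\sum_{v}\prod_{v'\ne v}\big(1-F((v'-v)\cdot\vt)\big),\qquad g(F)=e^{-2^m\int F},\qquad\lambda(F)=2^m\int|F|,
\]
where $v,v'\in\{0,1\}^m$. Note that $|F|\le2$ and $|g(F)|\le1$. If $s<N$ and the points of $B$ are more than $s/N$ apart, then
\begin{equation}\label{eq:absorb}
\Phi(f)=\frac1b\sum_{\beta\in B}\Psi(F_\beta),\qquad F_\beta(t)=\sum_{\beta'\in B}f(N\{t+\beta'-\beta\}),
\end{equation}
because the last sum has at most one nonzero term, and has none when $t=0$. Moreover $g(F_\beta)=e^{-\int f}$ and $\lambda(F_\beta)=\int|f|$.

\section{Linear relations between vertices}

Fix $q\ge1$ and let $e_1,\dots,e_q$ be the standard basis of $\R^q$. A \emph{vertex of color $a$} is a vector $(e_a,v)\in\R^{q+m}$ with $v\in\{0,1\}^m$. If a vertex is a linear combination of vertices, then the coefficients sum to $1$. A subspace of dimension $d$ contains at most $2^d$ vertices, since its points are determined by $d$ of their coordinates.

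A linearly independent family of vertices is \emph{$k$-tame} if all the other vertices in its span lie in the span of a single subfamily with at most $k$ members.

We use the Erd\H os--Littlewood--Offord inequality \cite{Erdos}: if $c\in\R^d$ has at least $w$ nonzero entries and $\xi$ is uniform on $\{0,1\}^d$, then $c\cdot\xi$ takes any given value with probability at most $2^{-w}\binom w{\lfloor w/2\rfloor}\le w^{-1/2}$. The first step of the next proof follows the method of \cite{Odlyzko}.

\begin{lem}\label{lem:tame}
For $0<\eta<1$ there is $k=k(\eta)$, independent of $q$, with the following property. Let $d\le(1-\eta)m$, and let $\bx_1,\dots,\bx_d$ be vertices of prescribed colors, chosen independently and uniformly. With probability $1-O_{q,\eta}(2^{-(1-\eta)m})$ they are linearly independent and $k$-tame.
\end{lem}

\begin{proof}
The matrix with columns $\bx_1,\dots,\bx_j$ has $q$ fixed rows and $m$ independent uniform rows $\xi\in\{0,1\}^j$. Call $c\in\R^j$ admissible if $\sum c_i\bx_i$ is a vertex. This forces $c\cdot\xi\in\{0,1\}$ for every row.

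Suppose that $\bx_1,\dots,\bx_j$ are linearly independent. Then some $j$ rows form an invertible matrix, and an admissible $c$ is determined by these rows and by the values of $c\cdot\xi$ on them. There are at most $2^{q+m}2^j$ choices for the positions of the rows and for the values. At least $\eta m$ random rows remain. Hence the probability that $\bx_1,\dots,\bx_j$ are linearly independent and have an admissible $c$ with more than $w$ nonzero entries is at most $2^{q+2m}(2/\sqrt w)^{\eta m}$. For a suitable $w=w(\eta)$ this is at most $2^q4^{-m}$. We discard these events for all $j\le d$.

By Cramer's rule, the entries of an admissible vector of a linearly independent family with at most $w$ nonzero entries lie in a finite set depending only on $w$. So such vectors belong to a fixed list of size $m^{O_\eta(1)}$. If $\bx_1,\dots,\bx_d$ are linearly dependent, the first dependence reads $\bx_{j+1}=\sum_{i\le j}c_i\bx_i$ with $c$ in the list. This has probability at most $m^{O_\eta(1)}2^{-m}$.

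Finally, suppose that the family is linearly independent but not $k$-tame. Then the admissible vectors with at least two nonzero entries have more than $k/w$ distinct supports. Choose $J$ with $\frac12+(\frac34)^J<2^{\eta-1}$. If $k$ is large in terms of $w$ and $J$, the sunflower lemma \cite{ER} and the pigeonhole principle give $J$ of these vectors, $c^{(1)},\dots,c^{(J)}$, of the following shape. Their supports are $K\cup P_1,\dots,K\cup P_J$, where $K,P_1,\dots,P_J$ are disjoint and the $P_i$ are nonempty, and they all agree with one vector $c$ on $K$.

Fix such vectors and a random row $\xi$, and condition on the coordinates in $K$. Write $t=\sum_{j\in K}c_j\xi_j$. The $J$ events $c^{(i)}\cdot\xi\in\{0,1\}$ are now independent. If $|P_i|\ge2$, the $i$th event has probability at most $\frac34$, since varying two coordinates produces at least three values. If $|P_i|=1$, the entry on $P_i$ is $c'=1-\sum_Kc_j\ne0$, and the event has probability at most $\frac12$ unless $\{t,t+c'\}=\{0,1\}$. This exception singles out at most one value of $t$, independent of $i$. That value has probability at most $\frac12$, because $K\neq\emptyset$ when some $|P_i|=1$. So one row satisfies all $J$ conditions with probability at most $\frac12+(\frac34)^J$. We raise this to the power $m$ and sum over the $m^{O_\eta(1)}$ choices of the vectors.
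\end{proof}

A \emph{parallelogram} is a set of four distinct vertices with $\bx_1+\bx_2=\bx_3+\bx_4$. The next lemma shows that parallelograms are the most frequent relations.

\begin{lem}\label{lem:58}
Let $\mathcal C\subset\R^d$ be a nonempty set of vectors, each with sum $1$ and with at least two nonzero entries. For uniform $\xi\in\{0,1\}^d$ we have
\[
\PP\big(c\cdot\xi\in\{0,1\}\text{ for all }c\in\mathcal C\big)\le\tfrac58,
\]
unless $\mathcal C$ consists of a single vector whose nonzero entries are $1,1,-1$.
\end{lem}

\begin{proof}
Let $c\in\mathcal C$. If $c$ has at least four nonzero entries and $\xi_0$ is a further random bit, then $\PP(c\cdot\xi\in\{0,1\})=2\PP(c\cdot\xi-\xi_0=0)\le2\cdot\frac{10}{32}$. If $c$ has two nonzero entries, neither is $1$, and the probability is $\frac12$. If it has three, the probability is $(2+2\#\{i:c_i=1\})/8$, which is at most $\frac12$ unless they are $1,1,-1$. In that last case the condition fails on a set $\{\xi_i=\xi_j\ne\xi_l\}$, which is an affine subspace of $\mathbb F_2^d$ of codimension two and which determines $c$. Two distinct such sets cover at least $\frac14+\frac14-\frac18=\frac38$ of the cube.
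\end{proof}

\section{Applying inclusion--exclusion}

\subsection{The expansion}
Let $F_1,\dots,F_q:\T\to\C$ satisfy $|1-F_a|\le1$, and put $\Lambda=\sum_a\lambda(F_a)$. A \emph{configuration} $(\rho,T)$ consists of a set $\rho$ of \emph{roots} $(e_a,v_a)$, one of each color, and a set $T$ of other vertices. Its weight is
\[
\omega(\rho,T)=2^{-qm}\,\E\prod_{\bx\in T}(-y_\bx),\qquad\text{where }y_\bx=F_a((v-v_a)\cdot\vt)\text{ for }\bx=(e_a,v).
\]
Expanding the products, we see that $\E\prod_a\Psi(F_a)$ is the sum of all the weights.

A member of $\rho\cup T$ is \emph{tied} if it lies in the span of the other members. Suppose that $\bx=(e_a,v)\in T$ is not tied. Then some integer vector $u$ is orthogonal to the differences attached to the other elements of $T$, but not to $v-v_a$. Translating $\vt$ along $u$ shows that $(v-v_a)\cdot\vt$ is uniform and independent of the other arguments. So $y_\bx$ may be replaced by $\int F_a$ in the weight.

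A configuration is a \emph{core} if all elements of $T$ are tied, and the core of any configuration is obtained by deleting the untied elements of $T$. Given $k$, a configuration is \emph{small} if it has at most $k$ tied members. Put
\[
\mathcal E(\Lambda)=e^\Lambda2^{-m}+(e\Lambda/m)^m .
\]

\begin{prop}\label{prop:expand}
For $\eta>0$ there is $k=k(\eta)\ge4$ such that for all $q\ge1$ and $\Lambda\le m/2$,
\[
\E\prod_{a=1}^q\big(\Psi(F_a)-g(F_a)\big)=\prod_{a=1}^qg(F_a)\sum_{(\rho,T)}\omega(\rho,T)+O_{q,\eta}\big(2^{\eta m}\mathcal E(\Lambda)\big).
\]
The sum is over the small cores in which $T$ contains a vertex of every color.
\end{prop}

\begin{proof}
Let $\eta_0$ be small in terms of $\eta$, and let $k_0\ge2$ be given by Lemma \ref{lem:tame} for $\eta_0$. Put $k=2^{k_0}$ and $R=\lfloor(1-\eta_0)m\rfloor-q$. When $\rho\cup S$ is linearly independent write
\[
\nu(\rho,S)=2^{-qm}\,\E\prod_{\bx\in S}|y_\bx|=2^{-qm}\prod_{(e_a,v)\in S}\int|F_a| .
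\]
The sum of $\nu(\rho,S)$ over all $(\rho,S)$ with $|S|=d$ is at most $\Lambda^d/d!$. For $d\le R$, Lemma \ref{lem:tame} shows that the terms which are not $k_0$-tame contribute $O(2^{-(1-\eta_0)m}\Lambda^d/d!)$ to it.

\emph{Reduction to small configurations.} Fix $\rho$ and order the other vertices. Given $T$, go through it in order, and keep an element if it is not in the span of $\rho$ and the elements already kept. The sets $T$ for which the kept elements form a given set $S$ are exactly the sets $S\cup T'$ with $T'\subset\operatorname{ex}(S)$. Here $\operatorname{ex}(S)$ is the set of vertices $\bx\notin\rho\cup S$ in the span of $\rho$ and the elements of $S$ preceding $\bx$. The total weight of these configurations is
\[
2^{-qm}\,\E\prod_{\bx\in S}(-y_\bx)\prod_{\bx\in\operatorname{ex}(S)}(1-y_\bx),
\]
which has modulus at most $\nu(\rho,S)$. The same bound holds for the total weight of all $T$ whose first $R+1$ kept elements form a given set $S$: we only have to add to $\operatorname{ex}(S)$ the vertices after the last element of $S$. So the configurations of rank greater than $q+R$ contribute at most $\Lambda^{R+1}/(R+1)!$ in modulus.

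Now let $|S|\le R$. If $\rho\cup S$ is $k_0$-tame, then the tied members of $\rho\cup S\cup T'$ lie in a subspace of dimension at most $k_0$, so all these configurations are small. For any $S$, if $(\rho,S\cup T')$ is small then $T'$ lies in the span of at most $k$ members of $\rho\cup S$. There are $O(m^k)$ such $T'$, and each has weight at most $2^k\nu(\rho,S)$ in modulus. Hence the configurations attached to $S$ that are not small have total weight $O(m^k\nu(\rho,S))$, and there are none in the tame case. It follows that $\E\prod_a\Psi(F_a)$ is the total weight of the small configurations of rank at most $q+R$, up to an error
\begin{equation}\label{eq:err}
\ll m^k\Big(e^\Lambda2^{-(1-\eta_0)m}+\frac{\Lambda^{R-k}}{(R-k)!}\Big).
\end{equation}

\emph{Summing over the untied vertices.} Each small core $C$ has a basis $\rho\cup S$ with $|S|\le k$, and $|\omega(C)|\le2^k\nu(\rho,S)$. Each basis belongs to $O(1)$ cores. In particular $\sum_C|\omega(C)|\ll m^k$. The configurations with core $C$ and rank at most $q+R$ arise by adding $d\le R-|S|$ vertices that are linearly independent modulo the span of $C$. An added vertex of color $a$ multiplies the weight by $-\int F_a$. If we sum instead over all ordered $d$-tuples of vertices and divide by $d!$, we get
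\[
\omega(C)\frac{(-\mu)^d}{d!},\qquad\mu=\sum_a2^m\int F_a .
\]
The extra tuples are those which form a linearly dependent family with $\rho\cup S$. We sum over $\rho$, $S$ and the tuple together and apply Lemma \ref{lem:tame}. This shows that the extra tuples contribute $O(m^ke^\Lambda2^{-(1-\eta_0)m})$ in all. Extending the sum over $d$ to infinity costs $O(m^k\Lambda^{R-k}/(R-k)!)$, since $\Lambda\le m/2$. Thus, with the error \eqref{eq:err},
\begin{equation}\label{eq:uncentered}
\E\prod_a\Psi(F_a)\approx\prod_ag(F_a)\sum_{C\text{ small core}}\omega(C).
\end{equation}
We have $\Lambda^{R-k}/(R-k)!\le(e\Lambda/(R-k))^{R-k}$. This is at most $2^{-m}$ if $e\Lambda\le m/4$, and at most $e^{O(\eta_0m)}(e\Lambda/m)^m$ otherwise. So \eqref{eq:err} is $O(2^{\eta m}\mathcal E(\Lambda))$ when $\eta_0$ is small enough.

\emph{Centering.} For a set $A$ of colors, let $\Omega(A)$ be the total weight of the small cores on the colors $A$ in which $T$ contains every color of $A$, with $\Omega(\emptyset)=1$. If a color does not occur in $T$, then its root is untied, and the sum over this root cancels a factor $2^{-m}$. So \eqref{eq:uncentered}, applied to the colors in $A$, reads
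\[
\E\prod_{a\in A}\Psi(F_a)=\prod_{a\in A}g(F_a)\sum_{A'\subset A}\Omega(A')+O(2^{\eta m}\mathcal E(\Lambda)).
\]
Multiply by $\prod_{a\notin A}(-g(F_a))$ and sum over $A$. Only $A'=\{1,\dots,q\}$ survives.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modelexc}]
Take $q>k(\eta)$ even and $F_1=\dots=F_q=F_\beta$. A small core has $|T|\le k$, so the sum in Proposition \ref{prop:expand} is empty. Since $\Lambda=q\int f$ is bounded, we get $\E|\Psi(F_\beta)-e^{-\int f}|^q\ll2^{-(1-\eta)m}$. The theorem follows from \eqref{eq:absorb} and the inequalities of Minkowski and Markov.
\end{proof}

\subsection{The variance}
For $\ep\in\{0,\pm1\}^m$ let $|\ep|$ be the number of nonzero entries. There are $2^{m-|\ep|}$ pairs $(v,v')$ with $v'-v=\ep$. For bounded even $h:\T\to\C$ put
\[
U(h)=\sum_{\ep\ne0}2^{-|\ep|}\Big(h(\ep\cdot\vt)-\int h\Big),\qquad\gamma=\sum_{\ep\ne0}4^{-|\ep|}=(3/2)^m-1 .
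\]
The variables $\ep\cdot\vt$ and $\ep'\cdot\vt$ are independent unless $\ep'=\pm\ep$. Hence
\begin{equation}\label{eq:varU}
\E|U(h)|^2=2\gamma\Big(\int|h|^2-\Big|\int h\Big|^2\Big).
\end{equation}
To $F$ we attach the even function
\[
K_F(t)=\frac12\Big(2^m\int F(u)F(u+t)\,du-F(t)-F(-t)\Big).
\]

\begin{prop}\label{prop:linear}
Let $|1-F|\le1$ and $\lambda=\lambda(F)\le m/4$. For every $\eta>0$,
\begin{equation}\label{eq:linear}
\E\big|\Psi(F)-g(F)-g(F)U(K_F)\big|^2\ll_\eta2^{\eta m}\big((5/8)^m+\mathcal E(2\lambda)\big).
\end{equation}
\end{prop}

\begin{proof}
Write $g=g(F)$, $K=K_F$ and $Q=2\gamma\int|K|^2$. Let $\approx$ denote equality up to an error bounded as in \eqref{eq:linear}. On expanding the square, it is enough to show that
\[
\E|U(K)|^2\approx Q,\qquad\E|\Psi(F)-g|^2\approx|g|^2Q,\qquad\E\,\Psi(F)\overline{U(K)}\approx gQ .
\]
The first relation follows from \eqref{eq:varU}, since $\int|K|\ll m^22^{-m}$.

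For the second, apply Proposition \ref{prop:expand} with $F_1=F$ and $F_2=\overline F$. A small core is described by a basis $\rho\cup S$ and by the coefficient vectors of its remaining members. There are $O(1)$ possibilities for these vectors. Each of the $m$ rows of the basis must satisfy the conditions of Lemma \ref{lem:58}. So the cores contribute $O(m^k(5/8)^m)$, apart from those whose only relation is a single parallelogram. As $T$ contains both colors, such a parallelogram consists of one pair of each color, the two pairs having the same difference $\pm\ep$. For each class $\pm\ep$ there are $4^{m-|\ep|}$ of them.

Fix the parallelogram and put $t=\ep\cdot\vt$. The root of color $1$ may be either member of its pair, which gives the factors $-F(t)$ and $-F(-t)$. It may also be one of $2^m-O(1)$ untied vertices. In that case we average over its position and get the factor $\int F(u)F(u+t)\,du$. Ignoring the $O(1)$, these factors add up to $2K(t)$. In the same way color $2$ gives $2\overline{K(t)}$. The parallelograms therefore have total weight
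\[
2^{-2m}\cdot\frac12\sum_{\ep\ne0}4^{m-|\ep|}\int4|K|^2+O(\gamma m^44^{-m})\approx Q .
\]

For the third relation put $h=\overline K-\int\overline K$, so that $\overline{U(K)}=2^{-m}\sum_{v\ne v'}h((v'-v)\cdot\vt)$. We repeat the proof of \eqref{eq:uncentered} with three roots $(e_1,v_1)$, $(e_2,v)$, $(e_2,v')$, where $v\ne v'$. The sets $T$ now consist of vertices of color $1$ only, and the weight is
\[
2^{-2m}\,\E\,h((v'-v)\cdot\vt)\prod_{\bx\in T}(-y_\bx).
\]
The three roots are always linearly independent, so the argument applies with $\Lambda=\lambda$ and $R=\lfloor(1-\eta_0)m\rfloor-3$. All sums of $\nu(\rho,S)$, and hence all errors, acquire a factor $2^m\int|h|\ll m^2$. We get $\E\,\Psi(F)\overline{U(K)}\approx g\sum_C\omega(C)$, summed over small cores. If the roots of color $2$ are untied, then $\omega(C)=0$ because $\int h=0$. By Lemma \ref{lem:58} we are again left with the parallelograms having one pair of each color. These are summed as before, with color $2$ now giving the factor $2h(t)$. The result is $2\gamma\int Kh\approx Q$.
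\end{proof}

From here until the end of Section \ref{sec:uniform} we assume \eqref{eq:H}. For $0\le s<m/2$ define the pair correlation function and its fluctuation by
\[
P(s)=\frac1N\#\big\{(X,X')\in\mathcal X(B,m)^2:0<N\{X'-X\}\le s\big\},\qquad Y(s)=P(s)-\E P(s).
\]
Two points with the same $v$ are never counted, so $\E P(s)=(1-2^{-m})s$. For bounded $\psi$ supported in $[0,m/2)$ we have
\begin{equation}\label{eq:hpsi}
\int\psi\,dY=U(h_\psi),\qquad h_\psi(t)=\frac1{2b}\sum_{\beta,\beta'\in B}\psi(N\|t+\beta'-\beta\|).
\end{equation}
By \eqref{eq:H}, terms with different values of $\beta'-\beta$ have disjoint supports. Therefore
\begin{equation}\label{eq:hnorms}
\|h_\psi\|_\infty\le\|\psi\|_\infty,\qquad\int|h_\psi|=2^{-m}\int|\psi|,\qquad\int|h_\psi|^2=\frac{\sigma^2}2\Big(\frac23\Big)^m\int|\psi|^2 .
\end{equation}
Together with \eqref{eq:varU} this gives
\begin{equation}\label{eq:varY}
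\E\Big|\int\psi\,dY\Big|^2\le\sigma^2\int|\psi|^2,
\end{equation}
with equality up to a factor $1+o(1)$ if $\int\psi=0$.

Now take $f=z\one_{(0,s]}$ in \eqref{eq:absorb}, where $|1-z|\le1$, $s\le m/4$ and $s|z|\le m/4$. From the definitions, $b^{-1}\sum_\beta K_{F_\beta}=h_\psi$ almost everywhere, with $\psi(u)=(z^2(s-u)-z)\one_{(0,s]}(u)$. Put
\[
\mathcal L_z(s)=e^{-zs}\int\psi\,dY=e^{-zs}\Big(z^2\int_0^sY(u)\,du-zY(s)\Big).
\]
Proposition \ref{prop:linear} and Minkowski's inequality give
\begin{equation}\label{eq:main}
\E\big|\Phi(z\one_{(0,s]})-e^{-zs}-\mathcal L_z(s)\big|^2\ll_\eta2^{\eta m}\bigg(\Big(\frac58\Big)^m+\frac{e^{2s|z|}}{2^m}+\Big(\frac{2es|z|}m\Big)^m\bigg),
\end{equation}
while \eqref{eq:varY} gives
\begin{equation}\label{eq:Lsize}
\E|\mathcal L_z(s)|^2\ll m^3(3/4)^me^{-2s\operatorname{Re}z}.
\end{equation}

\section{The pair correlation}

The goal of this section is the following limit theorem.

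\begin{prop}\label{prop:pair}
As $m\to\infty$, $Y/\sigma$ converges in law to $W$ uniformly on compact intervals. Moreover, $\E\sup_{s\le S}|Y(s)|\ll\sigma S$ for $1\le S\le m/4$.
\end{prop}

Below, $c$ denotes a positive absolute constant which may change from line to line. Let $\mathcal A=\{\ep\in\{0,\pm1\}^m:|\ep|\ge m/4\}$. Split $U=U'+U''$, where $U'$ contains the terms with $\ep\in\mathcal A$. Under the weights $4^{-|\ep|}$, the number $|\ep|$ is binomial with mean $m/3$. So Chernoff's bound and the computation leading to \eqref{eq:varY} give
\begin{equation}\label{eq:short}
\E|U''(h_\psi)|^2\ll e^{-cm}\sigma^2\int|\psi|^2 .
\end{equation}

\subsection{Fourth moments}
We call a quadruple $(\ep_1,\dots,\ep_4)\in\mathcal A^4$ \emph{paired} if it has rank two and splits into two pairs of vectors that are equal up to sign.

\begin{lem}\label{lem:four}
Let $0<\tau\le1$. Let $h_1,\dots,h_4:\T\to\R$ satisfy $\int h_i=0$, $\|h_i\|_\infty\ll1$ and $\int|h_i|\ll\tau2^{-m}$. Then
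\[
\sum_{\substack{(\ep_1,\dots,\ep_4)\in\mathcal A^4\\ \text{not paired}}}2^{-\sum_i|\ep_i|}\,\Big|\E\prod_{i=1}^4h_i(\ep_i\cdot\vt)\Big|\ll\tau\sigma^4e^{-cm}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:sigma} and \eqref{eq:H} it suffices to prove the bound $\tau(9/16)^me^{-cm}$. The expectation vanishes unless each $\ep_i$ is in the span of the other three. In that case the rank $d$ is at most $3$, and the expectation is $O(\tau2^{-dm})$.

Quadruples of rank one contribute $\ll\tau2^{-m}\sum_{\ep\in\mathcal A}16^{-|\ep|}$. The sum over all $\ep$ is $(9/8)^m$, and under these weights $|\ep|$ is binomial with mean $m/9$. So the restriction to $\mathcal A$ saves a factor $e^{-cm}$.

For $d=2,3$ let $V\subset\R^4$ be the span of the $m$ rows of the matrix with columns $\ep_1,\dots,\ep_4$. There are $O(1)$ possible spaces $V$. Each contributes $O(\tau(2^{-d}M)^m)$, where $M=\sum_{\xi\in V\cap\{0,\pm1\}^4}2^{-|\xi|}$. We must check that $2^{-d}M<\frac9{16}$.

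If $d=3$, then $V=u^\perp$ for a vector $u$ with nonzero integer entries. By H\"older's inequality
\[
M=\int\prod_{i=1}^4(1+\cos2\pi u_it)\,dt\le\int(1+\cos2\pi t)^4\,dt=\frac{35}8<\frac92 .
\]
If $d=2$, then $V$ contains at most $8$ nonzero vectors of $\{0,\pm1\}^4$, and each line contains at most $2$. The $\ep_i$ fall into classes of parallel vectors, of sizes $1,1,1,1$ or $2,1,1$. A nonzero vector of $V$ vanishes on at most one class, and the vectors vanishing on a given class form a line. In the first case $M\le1+\frac88=2$. In the second, $M\le1+\frac24+\frac48+\frac2{16}=\frac{17}8$. Both bounds are less than $\frac94$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:pair}}

\emph{Finite dimensional distributions.} Fix a real $\psi\in C_c^\infty(0,\infty)$ with $\int\psi=0$. Put $h=h_\psi$ and $V=U'(h)$. By \eqref{eq:varY} and \eqref{eq:short}, $\E V^2=\sigma^2(\int\psi^2+o(1))$. Let $H$ be the odd antiderivative of $h$. The odd functions $h_1=NH$ and $h_2=h'/N$ are given by the sum in \eqref{eq:hpsi}, with the even extension of $\psi$ replaced by the odd extensions of the compactly supported functions $\int_0^u\psi$ and $\psi'$. As in \eqref{eq:hnorms}, they satisfy
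\[
\|h_i\|_\infty\ll1,\qquad\int|h_i|\ll2^{-m},\qquad\int h_i^2\ll\sigma^2(2/3)^m .
\]
We have $h(\ep\cdot\vt)=|\ep|^{-1}\,\ep\cdot\nabla_\vt\big(H(\ep\cdot\vt)\big)$. Integrating by parts on $\T^m$, we get for every smooth $\chi$
\begin{equation}\label{eq:stein}
\E\,V\chi(V)=\E\,\Gamma\chi'(V),\qquad
\Gamma=-\sum_{\ep,\ep'\in\mathcal A}2^{-|\ep|-|\ep'|}\,\frac{\ep\cdot\ep'}{|\ep|}\,h_1(\ep\cdot\vt)h_2(\ep'\cdot\vt).
\end{equation}
In particular $\E\Gamma=\E V^2$.

Expand $\E\Gamma^2$ as a sum over quadruples, with $\ep_1,\ep_2$ from the first factor and $\ep_3,\ep_4$ from the second. Since $|\ep\cdot\ep'|\le|\ep|$, the quadruples that are not paired contribute $o(\sigma^4)$ by Lemma \ref{lem:four}. The terms of $\Gamma$ with $\ep'=\pm\ep$ have expectation $4^{-|\ep|}\int h^2\ge0$, and the others have expectation zero. So the paired quadruples with $\ep_1=\pm\ep_2$ contribute at most $(\E\Gamma)^2$. The remaining paired quadruples contribute
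\[
\ll\int h_1^2\int h_2^2\sum_{\ep,\ep'\in\{0,\pm1\}^m}4^{-|\ep|-|\ep'|}\frac{(\ep\cdot\ep')^2}{m^2}
\ll\sigma^4\Big(\frac49\Big)^m\cdot\frac1m\Big(\frac94\Big)^m=\frac{\sigma^4}m .
\]
Hence $\Gamma/\sigma^2\to\int\psi^2$ in $L^2$. By \eqref{eq:stein}, the function $\varphi(t)=\E e^{itV/\sigma}$ satisfies $\varphi'(t)=-t\varphi(t)\int\psi^2+o(|t|)$ uniformly in $t$. So $\varphi(t)\to\exp(-\frac{t^2}2\int\psi^2)$.

In view of \eqref{eq:short}, $\sigma^{-1}\int\psi\,dY$ is asymptotically normal with mean zero and variance $\int\psi^2$. The functions $\psi$ that we have treated are dense in $L^2(0,\infty)$. By \eqref{eq:varY} the same conclusion therefore holds for every step function of bounded support. By the Cram\'er--Wold device, the finite dimensional distributions of $Y/\sigma$ converge to those of $W$.

\emph{Tightness.} Let $I\subset[0,m/2)$ be an interval with $|I|\le1$. The paired quadruples contribute at most $3\sigma^4|I|^2$ to $\E\,U'(h_{\one_I})^4$. So Lemma \ref{lem:four} gives
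\[
\E\,U'(h_{\one_I})^4\ll\sigma^4\big(|I|^2+|I|e^{-cm}\big).
\]
Fix a unit interval in $[0,m/2)$, and let $M_j$ be the largest absolute increment of $Y$ over its dyadic subintervals of length $2^{-j}$. Summing the last bound and \eqref{eq:short} over these subintervals gives $\E M_j\ll\sigma(2^{-j/4}+e^{-cm})$. As $P$ is nondecreasing and $\E P$ is linear, the oscillation of $Y$ on a dyadic subinterval of length $2^{-m}$ is $O(M_m+2^{-m})$. By chaining, for $0\le i\le m$ and $s,s'$ in the unit interval,
\[
\E\sup_{|s-s'|\le2^{-i}}|Y(s)-Y(s')|\ll\sum_{j=i}^m\E M_j+2^{-m}\ll\sigma\big(2^{-i/4}+o(1)\big).
\]
This proves tightness. Taking $i=0$ and summing over unit intervals gives the second assertion. \qed

\section{Proof of Theorem \ref{thm:modelrate}: uniformity in $s$}\label{sec:uniform}

Let $\mathcal R(s)=G(s)-e^{-s}-\mathcal L_1(s)$. We need a bound for $\mathcal R(s)$ that can be summed over a grid with about $1/\sigma$ points.

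\begin{lem}\label{lem:rem}
For $0\le s\le0.144m$ we have $\E\,\mathcal R(s)^2\ll e^{s-0.437m}$.
\end{lem}

\begin{proof}
Write $s=\tau m$. The three terms in \eqref{eq:main} and the bound \eqref{eq:Lsize} have the exponential rates
\begin{equation}\label{eq:rates}
\log\tfrac58,\qquad2\tau|z|-\log2,\qquad\log(2e\tau|z|),\qquad\log\tfrac34-2\tau\operatorname{Re}z .
\end{equation}
Suppose first that $\tau\le0.136$, and take $z=1$. The first three rates are at most $\tau-0.4379$. For the third, note that $\log(2e\tau)-\tau$ is increasing and that $\log(0.272e)<-0.3019$. So the lemma follows from \eqref{eq:main} with $\eta$ small.

Now let $0.136\le\tau\le0.144$, and consider the random entire function
\[
Z(\zeta)=\Phi\big((1-\zeta)\one_{(0,s]}\big)-e^{-(1-\zeta)s}.
\]
We have $Z(0)=G(s)-e^{-s}$. We give two bounds for $Z$ on the circle $|\zeta|=\frac16$, where $z=1-\zeta$ satisfies $\frac56\le\operatorname{Re}z\le|z|\le\frac76$.

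On this circle each rate in \eqref{eq:rates} is at most $4\tau+\log|z|-0.8207$. Indeed, this quantity exceeds $-0.46$, while the first and fourth rates are below $-0.47$. The second rate minus $4\tau+\log|z|$ is decreasing in both $\tau$ and $|z|$, and it is below $-0.828$ at $\tau=0.136$, $|z|=\frac56$. For the third, $\log(2e\tau)-4\tau$ is increasing, and $\log(0.288e)<-0.2447$. So \eqref{eq:main} and \eqref{eq:Lsize} give
\begin{equation}\label{eq:Z1}
\E|Z(\zeta)|^2\ll\exp\big(m(4\tau-0.82+\log|1-\zeta|)\big).
\end{equation}
Next, $Z$ is the difference of two power series in $\zeta$ with nonnegative coefficients. Hence $|Z(\zeta)|\le|Z(\frac16)|+2e^{-5s/6}$, and \eqref{eq:Z1} at $\zeta=\frac16$ yields
\begin{equation}\label{eq:Z2}
\E|Z(\zeta)|^2\ll\exp(-\tfrac53\tau m).
\end{equation}

Since $Z$ is holomorphic with values in $L^2(\T^m)$, the function $\log\E|Z(\zeta)|^2$ is subharmonic. Its value at $0$ is therefore at most its mean over the circle. We use \eqref{eq:Z1} on the half $\operatorname{Re}\zeta\ge0$ and \eqref{eq:Z2} on the other half. The mean of $\log|1-\zeta|$ over the first half is
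\[
-\frac2\pi\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^2\,6^{2j+1}}<-0.105 .
\]
Consequently
\[
\frac1m\log\E|Z(0)|^2\le\frac{4\tau-0.925}2-\frac{5\tau}6+O\Big(\frac1m\Big)\le\tau-0.4385+O\Big(\frac1m\Big).
\]
Finally $\mathcal R(s)=Z(0)-\mathcal L_1(s)$, and $\E\,\mathcal L_1(s)^2\ll e^{-m/2}$ by \eqref{eq:Lsize}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modelrate}]
Let $J=\lfloor e^{0.144m}\rfloor$, let $s_j=\log(J/j)$ for $1\le j\le J$, and let $s_0=\infty$. Since $\log\frac43<0.2877$, we have $\sigma^2\ge m^{-3}e^{-0.2877m}$. Thus $1/J=o(\sigma)$, and Lemma \ref{lem:rem} gives
\begin{equation}\label{eq:grid}
\E\max_{1\le j\le J}\mathcal R(s_j)^2\ll e^{-0.437m}\sum_{j\le J}\frac Jj\ll me^{-0.293m}=o(\sigma^2).
\end{equation}
Put $\mathcal L(s)=\mathcal L_1(s)$ for $s<m/4$ and $\mathcal L(s)=0$ otherwise. By Proposition \ref{prop:pair}, $\mathcal L/\sigma$ converges in law to $\mathcal G$ on compact intervals, and for integers $S\ge1$
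\[
\E\sup_{s\ge S}|\mathcal L(s)|\ll\sigma\sum_{i\ge S}i^2e^{-i}.
\]
So the convergence is uniform on the compact space $[0,\infty]$, on which $\mathcal G$ is continuous with $\mathcal G(\infty)=0$. The mesh of the grid $(s_j)$ tends to zero in this space. Hence the largest oscillation of $\mathcal L/\sigma$ between consecutive grid points tends to zero in probability.

As $G$ is nonincreasing, for $s_{j+1}\le s\le s_j$ we have
\[
G(s_j)-e^{-s_j}-\frac1J\le G(s)-e^{-s}\le G(s_{j+1})-e^{-s_{j+1}}+\frac1J .
\]
With \eqref{eq:grid}, it follows that $\sigma^{-1}\sup_{s\ge0}|G(s)-e^{-s}-\mathcal L(s)|\to0$ in probability.
\end{proof}

\section{Concluding the proofs}

We work in the cells of Proposition \ref{prop:couple} and put $\delta=(\log x)^{-2}$. When the coupling succeeds,
\begin{equation}\label{eq:sandwich}
G(s+\delta)\le G_n(s)\le G(\max(s-\delta,0)),\qquad|D_\ell(n)-D_\ell|\le\ell\delta .
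\end{equation}
The integers outside the cells and the failures of the coupling account for $O(x/\log x)$ in all counts.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
By Lemma \ref{lem:small}(ii) and \eqref{eq:SD}, a proportion $1-o(1)$ of $\mathcal S(x)$ lies in cells that satisfy $m\ge L/3$ and \eqref{eq:H}. Theorem \ref{thm:modelrate} applies uniformly to these cells. In each of them $\sigma(n)=\sigma\ge N^{-1/2}\ge(\log x)^{-1/2}$, so $\delta=o(\sigma)$. Since $\mathcal G$ is almost surely uniformly continuous, \eqref{eq:sandwich} shows that $\sigma^{-1}\sup_s|G_n(s)-G(s)|\to0$ in probability. Averaging over the cells completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exc}]
\emph{The upper bound.} Let $\mathcal F$ be the countable family of functions that take rational values in $[0,1]$ on finitely many disjoint intervals $(a,a']\subset(0,\infty)$ with rational endpoints, are constant on each of them, and vanish elsewhere. Suppose that along a sequence of finite subsets of $\T$ we have $\Phi(f)\to e^{-\int f}$ for all $f\in\mathcal F$. Choose a point of the set uniformly, and count the points whose normalized distance to its right lies in each of several disjoint rational intervals. The numbers $\Phi(f)$ are values of the joint generating function of these counts. So the counts converge to those of a Poisson process of intensity one. The distances to the next $\ell$ points then converge jointly in law as well, and since the limit law is continuous, $D_\ell\to0$.

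It follows that there are $\varepsilon'>0$ and a finite family $\mathcal F'\subset\mathcal F$, depending only on $\ell$ and $\varepsilon$, such that $D_\ell>\varepsilon/2$ implies $|\Phi(f)-e^{-\int f}|>\varepsilon'$ for some $f\in\mathcal F'$. Let $(0,s]$ contain the supports of these functions. We discard the integers counted in Lemma \ref{lem:small}(i), and apply Theorem \ref{thm:modelexc} and \eqref{eq:sandwich} in the remaining cells. By \eqref{eq:um}, the number of $n\in\mathcal S(x)$ with $D_\ell(n)>\varepsilon$ is
\[
\ll\frac{xL^{O(1)}}{(\log x)^{3/4}}+\sum_{n\in\mathcal S(x)}2^{-(1-\eta)m(n)}\ll x(\log x)^{2^\eta/4-1}L^{O(1)}.
\]
We may assume that $\eta<1$. Then $2^\eta/4\le(1+\eta)/4$, and the upper bound follows.

\emph{The lower bound.} Choose $s>0$ with $e^{-s}>\frac12+\varepsilon$. In every cell, the event $\|\vt_1\|\le s/N$ has probability $2s/N$. On this event $\mathcal X(B,m)$ splits into $N/2$ pairs of points at distance at most $s/N$. The left point of each pair is followed by a normalized gap of length at most $s$, so $G(s)\le\frac12$. For large $x$, \eqref{eq:sandwich} then gives $D_\ell(n)\ge D_1(n)\ge e^{-s}-\frac12-\delta>\varepsilon$, provided that the coupling succeeds. Summing over the cells and using \eqref{eq:SD}, we obtain
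\[
\#\{n\in\mathcal S(x):D_\ell(n)>\varepsilon\}\ge2s\sum_{n\in\mathcal S(x)}\frac1{r(n)}-O\Big(\frac x{\log x}\Big)\gg\frac x{(\log x)^{3/4}} .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Crapo}
H.~H. Crapo.
The Tutte polynomial.
{\em Aequationes Math.}, 3:211--229, 1969.

\bibitem{Erdos}
P.~Erd\H{o}s.
On a lemma of Littlewood and Offord.
{\em Bull. Amer. Math. Soc.}, 51:898--902, 1945.

\bibitem{EH78}
P.~Erd\H{o}s and R.~R. Hall.
Some new results in probabilistic group theory.
{\em Comment. Math. Helv.}, 53:448--457, 1978.

\bibitem{EH99}
P.~Erd\H{o}s and R.~R. Hall.
On the angular distribution of Gaussian integers with fixed norm.
{\em Discrete Math.}, 200:87--94, 1999.

\bibitem{ER}
P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets.
{\em J. London Math. Soc.}, 35:85--90, 1960.

\bibitem{KK}
I.~K\'atai and I.~K\"ornyei.
On the distribution of lattice points on circles.
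{\em Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, 19:87--91, 1976.

\bibitem{Kim}
S.~Kim.
Random lattice vectors in a set of size $O(n)$.
arXiv:1611.02880, 2016.

\bibitem{Kub}
J.~Kubilius.
The distribution of Gaussian primes in sectors and contours.
{\em Leningrad. Gos. Univ. U\v{c}. Zap. Ser. Mat. Nauk}, 137(19):40--52, 1950.

\bibitem{KL}
P.~Kurlberg and S.~Lester.
Poisson spacing statistics for lattice points on circles.
arXiv:2112.08522, 2021.

\bibitem{MT}
J.~Ma and Q.~Tang.
An Erd\H{o}s problem on random subset sums in finite abelian groups.
arXiv:2602.05768, 2026.

\bibitem{Meckes}
E.~Meckes.
On the approximate normality of eigenfunctions of the Laplacian.
{\em Trans. Amer. Math. Soc.}, 361:5377--5399, 2009.

\bibitem{Odlyzko}
A.~M. Odlyzko.
On subspaces spanned by random selections of $\pm1$ vectors.
{\em J. Combin. Theory Ser. A}, 47:124--133, 1988.

\bibitem{Pyke}
R.~Pyke.
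Spacings.
{\em J. Roy. Statist. Soc. Ser. B}, 27:395--449, 1965.

\bibitem{Schmidt}
W.~M. Schmidt.
The measure of the set of admissible lattices.
{\em Proc. Amer. Math. Soc.}, 9:390--403, 1958.

\bibitem{Ten}
G.~Tenenbaum.
{\em Introduction to analytic and probabilistic number theory}.
Cambridge University Press, Cambridge, 1995.

\end{thebibliography}

\end{document}
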